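# Duality and Intersection Product for Fans of Arbitrary Codimension

Claude

*Autonomous unpublished manuscript*

## Introduction

The intersection cohomology of a fan, constructed in [BBFK₁] and [BreLu₁], comes with an intersection product. Fieseler [Fi] and Bressler and Lunts [BreLu₂] showed that on a quasi-convex fan this product is a natural dual pairing; see also [BBFK₂]. Karu proved the Hodge–Riemann relations for projective fans [Ka₁] and for projective refinements [Ka₂]. Maxim and Wood [MW] recently determined the signature for all complete fans. The product in these papers is that of a fan of full dimension.

In positive codimension there is a parallel theory for Chow rings. Adiprasito, Huh and Katz [AHK] proved Poincaré duality and the Hodge–Riemann relations for the Bergman fan of a matroid. Ardila, Denham and Huh [ADH, 1.6] showed that these properties depend only on the support, and [AP] provides further examples. That theory needs simplicial fans, so in general it does not even apply to the coarsest fan structure on a Bergman fan.

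The aim of this article is to remove both restrictions. We consider any purely $d$-dimensional fan $\Delta$ with real weights on its maximal cones. It need not be simplicial, rational or balanced, and its codimension is arbitrary. We prove the following.

1. There is a natural intersection product $IH(\Delta)\times IH(\Delta,\partial\Delta)\to\mathbf R[-2d]$, and it splits orthogonally under refinements (2.2, 2.3).
2. Whether it is a dual pairing on $\Delta$ and on all transversal fans depends only on the weighted support. This can therefore be tested on one simplicial fan. In codimension zero, with weight 1, it is a dual pairing if and only if $\Delta$ is quasi-convex (2.5).
3. Among fans with a strictly convex function, the Hard Lefschetz Theorem together with the Hodge–Riemann relations, again for all transversal fans, depends only on the weighted support (3.2).

In particular, duality holds for every fan supported on the Bergman fan of a matroid, and the Hodge–Riemann relations hold for every strictly convex function on it. This is a common extension of [Ka₁] and [AHK], both of which we use. We also compute the Betti numbers and the signature of these fans (4.2).

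Neither duality nor the Hodge–Riemann relations hold for all supports (3.6). In positive codimension our criterion is a reduction to the simplicial case; we do not obtain a topological description like quasi-convexity.

The main new step is Theorem 3.3. It writes multiplication by a positive conewise linear function as a sum of definite forms indexed by the cones of odd dimension. The idea of factoring a Lefschetz operator in this way comes from Elias and Williamson [EW], see also [BHMPW]. The injectivity in 3.3 is related to Braden's Koszul duality [Bra]. The passage from local Hodge–Riemann relations to Hard Lefschetz follows [Mc] and [AHK], and our limit argument is modelled on [CaMi]. For a fan on a Bergman support, the results of [AHL] exhibit $IH(\Delta)$ as a sum of shifted Lefschetz modules. It is 3.3 which shows that they are all centred in degree $d$.

## 0. Preliminaries

We keep the notation of [Fi]. Let $V$ be a real vector space of dimension $n$. We fix a scalar product, so that every subspace has a volume. The algebra $A=S(V^*)$ is graded by $A^2=V^*$, and $\overline M=M/\mathfrak mM$ with $\mathfrak m=A^{>0}$. A cone $\sigma$ has span $V_\sigma$ and polynomial algebra $A_\sigma$. The zero cone is $o$.

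For a sheaf $\mathcal F$ on a fan $\Delta$ and subfans $\Lambda_0\le\Lambda$, we write $F_\Lambda$ for the sections over $\Lambda$, and $F_{(\Lambda,\Lambda_0)}$ for those vanishing on $\Lambda_0$. A *perverse* sheaf is a flabby sheaf of graded modules with finitely generated free stalks $F_\sigma$. The modules $F_{(\sigma,\partial\sigma)}$ are then free too. The intersection cohomology sheaf is $\mathcal E$, with $E_o=\mathbf R$. It lives in even degrees. On a simplicial fan it is the sheaf of conewise polynomial functions.

The *transversal fan* $\Delta_\sigma$ consists of the projections $\gamma/\sigma\subset V_\sigma^\perp$ of the cones $\gamma\ge\sigma$. The simple sheaf ${}_\sigma\mathcal L$ has stalk $A_\sigma\otimes_{\mathbf R}E_{\gamma/\sigma}$ at $\gamma\ge\sigma$, and stalk zero elsewhere. Thus ${}_\sigma L_\Delta=A_\sigma\otimes E_{\Delta_\sigma}$.

For a refinement $\hat\Delta$ of $\Delta$, the map $\pi:\hat\Delta\to\Delta$ sends a cone to the smallest cone containing it. We write $\hat\sigma$ for the induced subdivision of $\sigma$. The following results will be used.

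**0.1 Decomposition** [BBFK₁, 2.4, 2.5]: The sheaf $\mathcal F=\pi_*\hat{\mathcal E}$ is perverse, and
$$\mathcal F\cong\bigoplus_{\sigma\in\Delta}{}_\sigma\mathcal L\otimes K_\sigma,\qquad K_\sigma=\ker(\overline F_\sigma\to\overline F_{\partial\sigma}),\qquad K_o=\mathbf R .$$
We always choose the isomorphism so that it induces the identity on each $K_\sigma$.

**0.2 Quasi-convex fans** [BBFK₁, §4]: A purely $n$-dimensional fan is *quasi-convex* if $|\partial\Delta|$ is empty or a real homology manifold. This holds if and only if $E_\Delta$ is a free $A$-module. The property passes to transversal fans.

**0.3 Duality and vanishing** [Fi, §§2, 3], [BBFK₂]: There is a natural isomorphism $\vartheta:\mathcal E\to D\mathcal E$ onto the dual sheaf. On a quasi-convex fan it gives a dual pairing $E_\Delta\times E_{(\Delta,\partial\Delta)}\to A[-2n]$ of free modules. For $\sigma\ne o$, the module $E_\sigma$ is generated in degrees $<\dim\sigma$, and $E_{(\sigma,\partial\sigma)}$ vanishes in degrees $\le\dim\sigma$.

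**0.4 Lefschetz operators:** Let $U$ be a finite dimensional, evenly graded vector space with a non-degenerate symmetric form pairing $U^q$ with $U^{2d-q}$. Let $\ell$ be a self-adjoint operator of degree 2. For $q\le d$, call $x\in U^q$ *primitive* if $\ell^{d-q+1}x=0$.

- **HL** means that $\ell^{d-q}:U^q\to U^{2d-q}$ is bijective for all $q\le d$.
- **HR** means that moreover $(-1)^{q/2}(x,\ell^{d-q}x)>0$ for all primitive $x\neq0$ of degree $q$.

We recall some standard linear algebra, cf. [AHK, §7] and [EW, §2]. HR passes to tensor products. It holds for an orthogonal sum exactly when it holds for all summands. In a connected family of operators with HL, it holds for all members or for none. It implies that the signature of $U$ is $\sum_k(-1)^k\dim U^{2k}$.

**0.5 Karu's theorems:** (a) On a complete fan $\Lambda$, every strictly convex conewise linear function satisfies HR on $IH(\Lambda)=\overline E_\Lambda$; see [Ka₁], [BreLu₂].

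(b) The space $K_\sigma$ is the image of $\overline F_{(\sigma,\partial\sigma)}$ in $\overline F_\sigma$. Hence the symmetric dual pairing of the quasi-convex fan $\hat\sigma$ in $V_\sigma$ induces a non-degenerate symmetric form $\kappa_\sigma$ on $K_\sigma$. Every strictly convex function on $\hat\sigma$ satisfies HR on $(K_\sigma,\kappa_\sigma)$, with $d=\dim\sigma$; see [Ka₂, 1.1, 1.2].

## 1. Pairings on Perverse Sheaves

We first express duality in terms of residues, following [Bri] and [BBFK₂]. For a facet $\tau$ of $\sigma$, let $n^\sigma_\tau\in V_\sigma$ be the inner unit normal and $h^\sigma_\tau\in V_\sigma^*$ the corresponding linear form. Let $h_\sigma$ be the product of these forms over all facets.

**1.1 Definition:** *A **pairing** $b$ of degree $e$ between perverse sheaves $\mathcal F'$ and $\mathcal F$ is a family of $A_\sigma$-bilinear maps*
$$b_\sigma:F'_\sigma\times F_\sigma\to h_\sigma^{-1}A_\sigma$$
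*of degree $e-2\dim\sigma$ such that, for every facet $\tau$ of $\sigma$,*
$$\big(h^\sigma_\tau\, b_\sigma(f,g)\big)\big|_{V_\tau}=b_\tau(f|_\tau,g|_\tau).\tag{R}$$

If $g$ vanishes on $\partial\sigma$, then $b_\sigma(f,g)$ has no poles and is a polynomial. We call $b$ *perfect* if all the maps $F'_\sigma\times F_{(\sigma,\partial\sigma)}\to A_\sigma$ are dual pairings.

**1.2 Proposition:** *There is exactly one pairing $\langle\,,\rangle$ of degree 0 on $\mathcal E$ with $\langle1,1\rangle_o=1$. It is symmetric and perfect. On a quasi-convex fan, the dual pairing of 0.3 is $\sum_{\sigma\in\Delta^n}\langle f,g\rangle_\sigma$.*

**Proof:** Suppose that a pairing $b$ of degree 0 on $\mathcal E$ vanishes on the proper faces of $\sigma\ne o$. By (R), its values at $\sigma$ are polynomials. On generators they have negative degree by 0.3, so $b_\sigma=0$. This proves uniqueness, and hence symmetry.

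Trivialize each $\det V_\sigma^*$ by its oriented unit volume form. Then $(D\mathcal E)_\sigma=\operatorname{Hom}(E_{(\sigma,\partial\sigma)},A_\sigma)$. By [Fi, 2.1], with the signs of [BBFK₂, (2.1.3)], the restriction of $\varphi$ to a facet $\tau$ is $g\mapsto\varphi(h^\sigma_\tau\hat g)|_\tau$. Here $\hat g$ extends $g$ and vanishes on the other facets. Put
$$\langle f,g\rangle_\sigma:=h_\sigma^{-1}\,\vartheta(f)(h_\sigma g).$$
Taking $\hat g=(h_\sigma/h^\sigma_\tau)g$ gives (R). The pairing is perfect because $\vartheta$ is an isomorphism. The global pairing is constructed in the proof of [Fi, 2.3] as the unique extension of $\sum_\sigma\vartheta(f|_\sigma)$, which is the stated sum. ∎

For the densities $\langle f,g\rangle_\sigma\operatorname{vol}_\sigma$, condition (R) does not involve the scalar product. By uniqueness, these densities are preserved by linear isomorphisms of cones.

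Extending the pairing of $\Delta_\sigma$ bilinearly over $A_\sigma$ gives a perfect pairing of degree $2\dim\sigma$ on ${}_\sigma\mathcal L$. We denote it by $\langle\,,\rangle$ as well.

**1.3 Lemma:** *Let $b$ be a perfect pairing on $\mathcal F$, and $b'$ a pairing between $\mathcal F'$ and $\mathcal F$. Then there is a unique homomorphism $u:\mathcal F'\to\mathcal F$ with $b'(f,g)=b(uf,g)$.*

**Proof:** The equation for $g\in F_{(\sigma,\partial\sigma)}$ defines $u$ on the stalk at $\sigma$. It then holds for all $g\in F_\sigma$, because $h_\sigma g\in F_{(\sigma,\partial\sigma)}$. Condition (R) gives
$$b_\tau((uf)|_\tau,g|_\tau)=b_\tau(u(f|_\tau),g|_\tau).$$
By flabbiness $g|_\tau$ is arbitrary, so $u$ commutes with restrictions. ∎

Now let $\mathcal F=\pi_*\hat{\mathcal E}$ for a refinement. Define $b_\sigma(f,g)=\sum_\nu\langle f,g\rangle_\nu$, the sum running over the maximal cones $\nu$ of $\hat\sigma$. The poles along interior walls cancel by (R), and the remaining residues show that $b$ is a pairing of degree 0. It is perfect by 1.2 and 0.3, applied to $\hat\sigma$. The counterpart of the next statement for the graded pieces of the perverse filtration is in [Ka₂, §4].

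**1.4 Theorem:** *The decomposition 0.1 can be chosen so that $b$ is the orthogonal sum of the pairings $\langle\,,\rangle\otimes\kappa_\sigma$.*

**Proof:** Start with any decomposition and let $b^0$ be that orthogonal sum. By 1.3, $b^0(f,g)=b(uf,g)$ for an endomorphism $u$ of degree 0. It is self-adjoint, since both pairings are symmetric. For $f,g\in1\otimes K_\sigma\subset F_{(\sigma,\partial\sigma)}$, the constant terms give
$$\kappa_\sigma(\overline{uf},\overline g)=\kappa_\sigma(\overline f,\overline g).$$
So $u$ induces the identity on $K_\sigma$.

We show by induction over the cones that $u-1$ is nilpotent. If $(u-1)^m$ vanishes on $\partial\sigma$, it maps $\overline F_\sigma$ into $K_\sigma$. Hence $(u-1)^{m+1}F_\sigma\subset\mathfrak mF_\sigma$. An endomorphism of degree 0 with image in $\mathfrak mF_\sigma$ is nilpotent.

The binomial series $v=u^{1/2}$ is therefore a finite sum. It defines an automorphism which induces the identity on each $K_\sigma$, and $b(vf,vg)=b^0(f,g)$. We compose the decomposition with $v$. ∎

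## 2. The Intersection Product on a Weighted Fan

**2.1 Definition:** *A **weighted fan** is a purely $d$-dimensional fan $\Delta$ in $V$ with a function $\omega:\Delta^d\to\mathbf R\setminus\{0\}$. Its **boundary** $\partial\Delta$ is the subfan, possibly empty, generated by the cones $\tau\in\Delta^{d-1}$ with*
$$\sum_{\sigma>\tau}\omega(\sigma)\,n^\sigma_\tau\neq0 .$$
*We put $IH(\Delta)=\overline E_\Delta$ and $IH(\Delta,\partial\Delta)=\overline E_{(\Delta,\partial\Delta)}$.*

For $d=n$ and $\omega=1$ this is the usual boundary. The case $\partial\Delta=\emptyset$ is that of balanced, or tropical, fans. Refinements and transversal fans inherit weights, and
$$\partial\hat\Delta=\pi^{-1}(\partial\Delta),\qquad\partial(\Delta_\sigma)=\{\gamma/\sigma:\ \sigma\le\gamma\in\partial\Delta\}.$$
Two weighted fans have the same *weighted support* if they have a common refinement on which their weights agree.

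**2.2 Theorem:** *Let $b$ be a pairing on a perverse sheaf $\mathcal F$ on a weighted fan. Let $p:V\to\mathbf R^d$ be linear, and injective on $V_\sigma$ for all $\sigma\in\Delta^d$ with $b_\sigma\ne0$. For $f\in F_\Delta$ and $g\in F_{(\Delta,\partial\Delta)}$, the sum over these cones*
$$I_p(f,g)=\sum_\sigma\omega(\sigma)\;b_\sigma(f,g)\circ(p|_{V_\sigma})^{-1}$$
*is a polynomial. Its constant term is independent of $p$ and defines a bilinear map $\overline F_\Delta\times\overline F_{(\Delta,\partial\Delta)}\to\mathbf R$.*

**Proof:** The only possible poles are simple ones along hyperplanes $p(V_\tau)$, where $\tau\in\Delta^{d-1}$ and $b_\tau\ne0$. For such a $\tau$, all cones $\sigma>\tau$ occur in the sum. Let $y$ be an equation of the hyperplane. Then
$$h^\sigma_\tau\circ(p|_{V_\sigma})^{-1}=y\,/\,y(p\,n^\sigma_\tau).$$
By (R), the contribution of $\tau$ to the restriction of $yI_p(f,g)$ to the hyperplane is
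$$y\Big(p\sum_{\sigma>\tau}\omega(\sigma)n^\sigma_\tau\Big)\cdot b_\tau(f,g)\circ(p|_{V_\tau})^{-1}.$$
The first factor vanishes if $\tau\notin\partial\Delta$, and the second if $\tau\in\partial\Delta$. So $I_p(f,g)$ is a polynomial.

For the rest we may assume that $d>0$ and that $f,g$ are homogeneous. A non-zero constant term can occur only if the functions $b_\sigma(f,g)$ have degree 0. In that case $I_p(f,g)$ is a number $c(p)$. It is a rational function of $p=(p_1,\dots,p_d)$, regular at every admissible $p$.

For generic $p$, compute $c(p)$ at the $i$-th unit vector. The term belonging to $\sigma$ is $\omega(\sigma)$ times the value of $b_\sigma(f,g)$ on the line $V_\sigma\cap\bigcap_{j\ne i}\ker p_j$. This does not involve $p_i$. Since $i$ is arbitrary, $c$ is constant.

Finally, a generic $\lambda\in V^*$ is the first coordinate of an admissible $p$. Then
$$I_p(\lambda f,g)=I_p(f,\lambda g)=y_1I_p(f,g)$$
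has no constant term. Such forms $\lambda$ generate $\mathfrak m$. ∎

For $\mathcal F=\mathcal E$ we obtain the **intersection product**
$$(\,,)_\Delta:\ IH(\Delta)\times IH(\Delta,\partial\Delta)\longrightarrow\mathbf R[-2d].$$
It depends on the scalar product and the weights only through the ratios $\omega(\sigma)/\operatorname{vol}_\sigma$. Conewise polynomial functions act as self-adjoint operators.

For a quasi-convex fan with $\omega=1$, the polynomial $I_{\rm id}$ is the product of [Fi], by 1.2. For a simplicial balanced fan, $IH(\Delta)$ is the Chow ring and the product is $\deg(fg)$.

For $\mathcal F={}_\sigma\mathcal L$, take for $p$ the sum of an isomorphism $V_\sigma\cong\mathbf R^{\dim\sigma}$ and an admissible map for $\Delta_\sigma$. This shows that 2.2 yields the intersection product of $\Delta_\sigma$. For $\mathcal F=\pi_*\hat{\mathcal E}$ it yields that of $\hat\Delta$. Hence 1.4 gives:

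**2.3 Corollary:** *For every refinement of a weighted fan there are compatible decompositions*
$$IH(\hat\Delta)\cong\bigoplus_\sigma IH(\Delta_\sigma)\otimes K_\sigma,\qquad IH(\hat\Delta,\partial\hat\Delta)\cong\bigoplus_\sigma IH(\Delta_\sigma,\partial\Delta_\sigma)\otimes K_\sigma,$$
*under which $(\,,)_{\hat\Delta}$ is the orthogonal sum of the products $(\,,)_{\Delta_\sigma}\otimes\kappa_\sigma$.*

**2.4 Definition:** *A weighted fan is a **Poincaré fan** if $(\,,)_{\Delta_\sigma}$ is a dual pairing for every $\sigma\in\Delta$, including $\sigma=o$.*

**2.5 Duality Theorem:** *(i) Whether a weighted fan is a Poincaré fan depends only on its weighted support.*

*(ii) For $d=n$ and $\omega=1$ the following are equivalent: $(\,,)_\Delta$ is a dual pairing; $\Delta$ is a Poincaré fan; $\Delta$ is quasi-convex.*

For the proof we need to compare transversal fans. Let $\Pi$ be the complete fan in $\mathbf R$, with weight 1.

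**2.6 Lemma:** *(i) We have $IH(\Delta\times\Pi)=IH(\Delta)\otimes IH(\Pi)$, likewise relative to the boundary, and the intersection product is the tensor product. In particular, $\Delta\times\Pi$ is a Poincaré fan if and only if $\Delta$ is.*

*(ii) Let $\nu\in\hat\Delta$, $\sigma=\pi(\nu)$ and $j=\dim\sigma-\dim\nu$. Then $\hat\Delta_\nu$ and $\Delta_\sigma\times\Pi^j$ have the same weighted support.*

**Proof:** (i) Let $\varrho$ be a ray of $\Pi$, with unit coordinate $x\ge0$. Assign $E_\sigma$ to $\sigma\times o$ and $E_\sigma[x]$ to $\sigma\times\varrho$. The restriction of $E_\sigma[x]$ to the boundary of $\sigma\times\varrho$ is onto, with kernel
$$xE_{(\sigma,\partial\sigma)}[x]\subset\mathfrak mE_\sigma[x].$$
So this is the intersection cohomology sheaf of $\Delta\times\Pi$. By the uniqueness in 1.2, its pairing at $\sigma\times\varrho$ is $\langle\,,\rangle_\sigma/x$. Now take global sections and use a product map $p$. The last assertion follows because the transversal fans of $\Delta\times\Pi$ are the fans $\Delta_\sigma\times\Pi$ and $\Delta_\sigma$.

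(ii) We place $\Pi^j$ in $V_\sigma\cap V_\nu^\perp$. Both weighted supports are then the tangent cone of $|\Delta|$ at a relatively interior point of $\nu$, taken modulo $V_\nu$. ∎

**Proof of 2.5:** (i) We use induction on $d$, the case $d=0$ being trivial. It suffices to compare $\Delta$ with a refinement $\hat\Delta$. By 2.6 and the induction hypothesis, all $\Delta_\sigma$ with $\sigma\ne o$ are Poincaré fans if and only if all $\hat\Delta_\nu$ with $\nu\ne o$ are. If this condition fails, neither $\Delta$ nor $\hat\Delta$ is a Poincaré fan. If it holds, every summand in 2.3 with $\sigma\ne o$ is a dual pairing. The remaining summand is $(\,,)_\Delta$, which proves the claim.

(ii) A quasi-convex fan is a Poincaré fan by 0.2 and 0.3. Conversely, let $(\,,)_\Delta$ be a dual pairing. Lift dual homogeneous bases to sections $f_i\in E_\Delta$ and $g_j\in E_{(\Delta,\partial\Delta)}$. The matrix $(I_{\rm id}(f_i,g_j))$ is the identity modulo $\mathfrak m$, so its determinant is non-zero. Thus the generators $f_i$ of $E_\Delta$ are linearly independent over $A$, and 0.2 applies. ∎

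## 3. The Hodge–Riemann Relations

A conewise linear function $\ell$ on $\Delta$ is *strictly convex* if for every $\sigma\in\Delta$ there is a $\lambda\in V^*$ such that $\ell-\lambda$ vanishes on $\sigma$ and is positive on $\gamma\setminus\sigma$ for all $\gamma>\sigma$. These functions form a convex cone. The function $\ell-\lambda$ descends to a strictly convex function on $\Delta_\sigma$, which we again call $\ell$.

The intersection product induces a symmetric form on $IH(\Delta,\partial\Delta)$. Let $N(\Delta)$ be the quotient by its radical. For a Poincaré fan without boundary, $N(\Delta)=IH(\Delta)$.

**3.1 Definition:** *A weighted fan is a **Kähler fan** if it has a strictly convex function and if, for each $\sigma\in\Delta$, every strictly convex function on $\Delta_\sigma$ satisfies HR on $N(\Delta_\sigma)$.*

**3.2 Theorem:** *Let $\Delta$ and $\Delta'$ have the same weighted support, and let both admit strictly convex functions. Then $\Delta$ is a Kähler fan if and only if $\Delta'$ is.*

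On a simplicial fan one writes $\ell$ as a positive combination of the functions belonging to the rays. We need a substitute for this.

For a cone $\tau$ of dimension $t$, put $C_\tau=\overline E_\tau^{\,t-1}$, placed in degree $t-1$. It vanishes unless $t$ is odd. By 0.3, the quotient of $E_\tau$ by the submodule generated in degrees $<t-1$ is $A_\tau\otimes C_\tau$. The quotient map extends uniquely to a homomorphism of degree 0
$$\alpha^\tau:\mathcal E\to{}_\tau\mathcal L\otimes C_\tau .$$
Indeed, an extension from $\partial\gamma$ to a cone $\gamma>\tau$ exists by freeness and flabbiness. It is unique because $E_\gamma$ is generated in degrees $<\dim\gamma$, and ${}_\tau L_{(\gamma,\partial\gamma)}\otimes C_\tau$ vanishes in those degrees. We collect these maps into
$$\alpha:\ \mathcal E\longrightarrow\mathcal H:=\bigoplus_\tau{}_\tau\mathcal L\otimes C_\tau .$$

**3.3 Theorem:** *Let $\ell$ be conewise linear and positive on $|\Delta|\setminus\{0\}$.*

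*(i) There are unique symmetric forms $B_\tau$ on the spaces $C_\tau$ such that the orthogonal sum $b$ of the pairings $\langle\,,\rangle\otimes B_\tau$ on $\mathcal H$ satisfies*
$$\ell\,\langle f,g\rangle_\sigma=b_\sigma(\alpha f,\alpha g)\qquad\text{for all }\sigma\in\Delta\text{ and }f,g\in E_\sigma .$$

*(ii) For $\tau$ of odd dimension $t$, the form $(-1)^{(t-1)/2}B_\tau$ is positive definite.*

*(iii) For $\sigma\ne o$, the map $\overline E_\sigma\to\overline H_\sigma$ induced by $\alpha$ is injective.*

The proof rests on a local form of 0.5 (a). Let $\sigma$ have dimension $s>0$, and let $v$ be a relatively interior point. Let $J\subset A_\sigma$ be the ideal of the line $\mathbf Rv$, and $T$ a linear form with $T(v)=1$. Write $[u]$ for the class of $u\in E_\sigma$ in
$$Q_\sigma:=E_{\partial\sigma}/JE_{\partial\sigma}.$$
We call $u\in E^q_\sigma$ *primitive at $v$* if $q<s$ and $T^{s-q}[u]=0$.

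**3.4 Lemma:** *If $u\in E_\sigma^q$ is primitive at $v$, then*
$$(-1)^{q/2}\langle u,u\rangle_\sigma(v)\ge0,$$
*with equality only if $[u]=0$. Every non-zero homogeneous element of $\overline E_\sigma$ has a representative $u$ which is primitive at $v$, and then $[u]\ne0$.*

**Proof:** By homogeneity we may assume $|v|=1$. The projection $p$ from $V_\sigma$ to $W=V_\sigma\cap v^\perp$ maps $\partial\sigma$ to a complete fan $\Lambda$ of dimension $s-1$. As in the proof of [Fi, 3.2], we have $Q_\sigma=IH(\Lambda)$, and $T$ acts as a strictly convex function. We claim that
$$\langle f,g\rangle_\sigma(v)=([f],[g])_\Lambda\qquad\text{if }\deg f+\deg g=2s-2.\tag{3.4.1}$$

Fix a generic $w\in W$ and consider the rational function $R(r)=\langle f,g\rangle_\sigma(w+rv)$. Since $\langle f,g\rangle_\sigma$ is homogeneous of ordinary degree $-1$, the left side of (3.4.1) is $\lim_{r\to\infty}rR(r)$. This is the sum of the residues of $R$.

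The poles lie at the points $w_\tau$ where the line meets the spans of the facets $\tau$. By (R), the residue there is $\langle f,g\rangle_\tau(w_\tau)/h^\sigma_\tau(v)$. The map $p:V_\tau\to W$ multiplies volumes by $h^\sigma_\tau(v)$, so the residue equals $\langle f,g\rangle_{p(\tau)}(w)$. Summing over $\tau$ proves (3.4.1).

For $f=u$ and $g=T^{s-1-q}u$ we get
$$\langle u,u\rangle_\sigma(v)=([u],T^{s-1-q}[u])_\Lambda .$$
The class $[u]$ is primitive in $IH(\Lambda)$, so 0.5 (a) gives the first assertion. For the second, note that $E_\sigma\to Q_\sigma$ is onto, and that $\overline E_\sigma\cong\overline E_{\partial\sigma}=Q_\sigma/TQ_\sigma$ is spanned by primitive classes. ∎

**Proof of 3.3:** We use induction over the cones. At $o$ both sides of (i) vanish. Let $\sigma$ have dimension $s>0$, and assume everything for its proper faces.

(i) The difference
$$\ell\,\langle f,g\rangle_\sigma-\sum_{\tau<\sigma}(\langle\,,\rangle\otimes B_\tau)(\alpha^\tau f,\alpha^\tau g)$$
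has no poles, by (R) and the formula on the facets. It is therefore a polynomial of degree $\deg f+\deg g+2-2s$. On generators it can be non-zero only if both have degree $s-1$, and then it is a constant. So it equals $B_\sigma(\alpha^\sigma f,\alpha^\sigma g)$ for a unique symmetric form $B_\sigma$.

(ii), (iii) Choose a relatively interior point $v$ with $\ell(v)=1$, and take $T=\ell|_\sigma$. Let $u\in E^q_\sigma$ be primitive at $v$, with non-zero class $\overline u\in\overline E_\sigma$. By (i) and 3.4,
$$0<(-1)^{q/2}\Big(B_\sigma(\alpha^\sigma u,\alpha^\sigma u)+\sum_{\tau<\sigma}c_\tau\Big),\tag{3.3.1}$$
where $c_\tau$ is the value of $(\langle\,,\rangle\otimes B_\tau)(\alpha^\tau u,\alpha^\tau u)$ at $v$.

*Claim: if $\tau<\sigma$ and $\alpha^\tau u\in\mathfrak mH_\sigma$, then $(-1)^{q/2}c_\tau\le0$.*

We may assume that $t=\dim\tau$ is odd. Take a $B_\tau$-orthogonal basis $(e_i)$ of $C_\tau$ and write $\alpha^\tau u=\sum u_i\otimes e_i$. Here $u_i\in\mathfrak m\cdot{}_\tau L_\sigma$ has degree $q-t+1$.

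The projection $v'$ of $v$ to $V_\tau^\perp$ is relatively interior in $\sigma/\tau$. Let $J'\subset A_{\sigma/\tau}$ be the ideal of $\mathbf Rv'$. Since $\mathbf Rv$ projects isomorphically onto $\mathbf Rv'$, we have
$$A_\sigma/J=A_{\sigma/\tau}/J'=\mathbf R[T],$$
and consequently
$${}_\tau L_\sigma/J\,{}_\tau L_\sigma=E_{\sigma/\tau}/J'E_{\sigma/\tau},\qquad {}_\tau L_{\partial\sigma}/J\,{}_\tau L_{\partial\sigma}=Q_{\sigma/\tau}.$$
Hence $u_i\equiv Ta_i$ modulo $J$, for some $a_i\in E_{\sigma/\tau}^{\,q-t-1}$.

Applying $\alpha^\tau$ to $T^{s-q}[u]=0$ gives $T^{s-q+1}[a_i]=0$. As $s-q+1=(s-t)-(q-t-1)$, the element $a_i$ is primitive at $v'$. Now
$$c_\tau=\sum_iB_\tau(e_i,e_i)\,\langle a_i,a_i\rangle_{\sigma/\tau}(v').$$
By induction and 3.4, each non-zero term has the sign
$$(-1)^{(t-1)/2}(-1)^{(q-t-1)/2}=-(-1)^{q/2}.$$
This proves the claim.

Suppose first that $q=s-1$. For $\tau<\sigma$, the components of $\alpha^\tau u$ have degree $s-t=\dim\sigma/\tau$. They lie in $\mathfrak m\cdot{}_\tau L_\sigma$ by 0.3. The claim and (3.3.1) give $(-1)^{q/2}B_\sigma(\overline u,\overline u)>0$. This proves (ii). Since $\alpha^\sigma u=1\otimes\overline u$, assertion (iii) holds in this degree.

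If $q<s-1$, then $\alpha^\sigma u=0$. The claim and (3.3.1) force $\alpha^\tau u\notin\mathfrak mH_\sigma$ for some $\tau$. This completes (iii). ∎

**3.5 Proposition:** *Let $\ell$ be strictly convex on a weighted fan $\Delta$. If $\ell$ satisfies HR on $N(\Delta_\tau)$ for all $\tau\ne o$, then it satisfies HL on $N(\Delta)$.*

**Proof:** After subtracting a linear form, $\ell$ is positive on $|\Delta|\setminus\{0\}$. The pairing $b$ of 3.3 is perfect by 3.3 (ii). By 1.3 there is a homomorphism $\beta:\mathcal H\to\mathcal E$ with
$$\langle\beta m,f\rangle=b(m,\alpha f).$$
For $\sigma\ne o$, the map $\alpha:E_\sigma\to H_\sigma$ is split injective by 3.3 (iii). Its transpose $\beta:H_{(\sigma,\partial\sigma)}\to E_{(\sigma,\partial\sigma)}$ is therefore onto.

It follows that every $g\in E_{(\Delta,\partial\Delta)}$ of positive degree lies in $\beta(H_{(\Delta,\partial\Delta)})$. Indeed, $g$ vanishes on $\partial\Delta\cup\{o\}$. Suppose that it vanishes on a subfan $\Lambda$ containing this one, and let $\sigma$ be minimal outside $\Lambda$. Lift $g|_\sigma$ to $H_{(\sigma,\partial\sigma)}$. Extend the lift by zero to $\Lambda$, and then to a global section $m$. The section $g-\beta m$ vanishes on $\Lambda\cup\{\sigma\}$, and we continue inductively.

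Now let $q<d$ and $x\in IH^q(\Delta,\partial\Delta)$, with $\ell^{d-q}x=0$ in $N(\Delta)$. Using orthogonal bases of the $C_\tau$, and with $t=\dim\tau$, write
$$\alpha^\tau x=\sum_ix_{\tau,i}\otimes e_{\tau,i},\qquad x_{\tau,i}\in IH^{q-t+1}(\Delta_\tau,\partial\Delta_\tau).$$
Apply 2.2 to $b$. For all $m\in H_{(\Delta,\partial\Delta)}$ we find
$$(m,\ell^{d-q}\alpha x)=(\beta m,\ell^{d-q}x)_\Delta=0.$$
So $\ell^{d-q}x_{\tau,i}=0$ in $N(\Delta_\tau)$. Since $\Delta_\tau$ has dimension $d-t$, this says that $x_{\tau,i}$ is primitive. By 3.3 (i),
$$0=(x,\ell^{d-q}x)_\Delta=\sum_{\tau,i}B_\tau(e_{\tau,i},e_{\tau,i})\,(x_{\tau,i},\ell^{d-q-1}x_{\tau,i})_{\Delta_\tau}.$$
By 3.3 (ii) and HR, a term is non-zero with sign $(-1)^{q/2}$ unless $x_{\tau,i}=0$ in $N(\Delta_\tau)$. Hence all these classes vanish, and $(\beta m,x)_\Delta=(m,\alpha x)=0$ for all $m$.

The classes $\beta m$ exhaust degree $2d-q$, so $x=0$ in $N(\Delta)$. Thus $\ell^{d-q}$ is injective on $N^q(\Delta)$. It is bijective because $N^q(\Delta)$ and $N^{2d-q}(\Delta)$ are dual. ∎

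**Proof of 3.2:** We use induction on $d$, the case $d=0$ being trivial. The sum of strictly convex functions on $\Delta$ and $\Delta'$ is strictly convex on the fan of all intersections $\sigma\cap\sigma'$. So it suffices to compare $\Delta$ with a refinement $\hat\Delta$, the two fans having strictly convex functions $\ell$ and $\hat\ell$.

The strictly convex functions on a product are the sums of such functions on the factors. By 2.6 (i) and 0.4, a fan is therefore Kähler if and only if its product with $\Pi$ is. By 2.6 (ii) and induction, all $\Delta_\sigma$ with $\sigma\ne o$ are Kähler if and only if all $\hat\Delta_\nu$ with $\nu\ne o$ are. We may assume that this is the case.

By 3.5, HL then holds for all strictly convex functions on either fan. These include $\ell+\varepsilon\hat\ell$ on $\hat\Delta$, for every $\varepsilon>0$. By 0.4, it remains to show that $\ell$ satisfies HR on $N(\Delta)$ if and only if $\ell+\hat\ell$ does on $N(\hat\Delta)$.

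We first note that a non-zero homomorphism ${}_\sigma\mathcal L\to{}_\tau\mathcal L$ of degree $e$ satisfies
$$e>\dim\sigma-\dim\tau,\quad\text{unless }\sigma=\tau\text{ and the map is a real scalar.}\tag{3.2.1}$$
To see this, let $\gamma$ be a minimal cone at which the map is non-zero. It sends a generator of degree $\le\dim\gamma-\dim\sigma$ to a non-zero element of ${}_\tau L_{(\gamma,\partial\gamma)}$, whose degree is $\ge\dim\gamma-\dim\tau$. By 0.3, one of these inequalities is strict unless $\gamma=\sigma=\tau$. In that remaining case $e\ge0$. If $e=0$, we subtract a scalar so that the map vanishes at $\sigma$, and the same argument shows that the difference is zero.

Decompose $\mathcal F=\pi_*\hat{\mathcal E}$ as in 1.4, so that
$$N(\hat\Delta)=\bigoplus_\sigma N(\Delta_\sigma)\otimes K_\sigma$$
is an orthogonal sum. Let $\Phi_\varepsilon$ act on ${}_\sigma\mathcal L\otimes K^q_\sigma$ as multiplication by $\varepsilon^{(q-\dim\sigma)/2}$. This is an isometry commuting with $\ell$.

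Multiplication by $\hat\ell$ is an endomorphism of $\mathcal F$. Its component from ${}_\sigma\mathcal L\otimes K^q_\sigma$ to ${}_\tau\mathcal L\otimes K^{q'}_\tau$ is a matrix of homomorphisms of degree $e=q+2-q'$. In $\Phi_\varepsilon^{-1}(\varepsilon\hat\ell)\Phi_\varepsilon$ this component acquires the factor $\varepsilon^{(e-\dim\sigma+\dim\tau)/2}$.

By (3.2.1), only the scalar components survive as $\varepsilon\to0$. Looking at $\overline F_\sigma$, we see that they give the action of $\hat\ell$ on $K_\sigma$. Thus
$$\Phi_\varepsilon^{-1}(\ell+\varepsilon\hat\ell)\Phi_\varepsilon\ \longrightarrow\ \ell_0:=\bigoplus_\sigma\big(\ell\otimes1+1\otimes\hat\ell|_{K_\sigma}\big).$$

On the summands with $\sigma\ne o$, the operator $\ell_0$ satisfies HR, by 0.4 and 0.5 (b). On the summand $N(\Delta)$ it equals $\ell$ and satisfies HL. So we have a continuous family of operators with HL for $0\le\varepsilon\le1$. Hence $\ell+\hat\ell$ satisfies HR if and only if $\ell_0$ does, that is, if and only if $\ell$ satisfies HR on $N(\Delta)$. ∎

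**3.6 Examples:** Some condition on the support is necessary for both duality and HR.

(i) The four half-axes in $\mathbf R^2$, with weight 1, form a balanced fan with $\dim IH^0=1$ and $\dim IH^2=2$. No dual pairing exists.

(ii) Bisect a plane sector of angle $2\theta$, where $\pi<2\theta<2\pi$. This fan is quasi-convex, hence a Poincaré fan. The space $N(\Delta)$ is spanned by the function which is 1 at the unit vector of the middle ray and 0 on the other rays. Its square is $-2\cot\theta>0$, contrary to HR. By 3.2, no fan with this weighted support is Kähler.

## 4. Fans on a Tropical Linear Space

Let $M$ be a loopless matroid of rank $d+1$ on a set $S$. Its Bergman fan $\mathcal B(M)$ is the simplicial $d$-dimensional fan in $\mathbf R^S/\mathbf R(1,\dots,1)$ whose cones correspond to the flags of non-empty proper flats. We let $\omega(\sigma)$ be the covolume of the lattice in $V_\sigma$.

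By [AHK], the fan $\mathcal B(M)$ is a Poincaré and Kähler fan without boundary. It is a *Lefschetz fan* in the sense of [ADH, 1.5]. In 4.1 it may be replaced by any Lefschetz fan with a strictly convex function, such as those of [AP].

**4.1 Corollary:** *Let $\Sigma$ be a quasi-convex fan with weight 1, and let $\Delta$ be any fan with the weighted support of $\mathcal B(M)\times\Sigma$. Then $(\,,)_\Delta$ is a dual pairing. If $|\Sigma|$ is convex, every strictly convex function on $\Delta$ satisfies HR on $N(\Delta)$.*

*In particular, if $|\Delta|=|\mathcal B(M)|$, then $IH(\Delta)$ satisfies Poincaré duality, as well as HL and HR for every strictly convex function.*

**Proof:** We may replace $\Sigma$ by a simplicial refinement with a strictly convex function. It is a Poincaré fan by 2.5.

If $|\Sigma|$ is convex, it is the support of $\langle\sigma\rangle\times\Pi^j$ for some cone $\sigma$, where $\langle\sigma\rangle$ is the fan of faces of $\sigma$. That fan is Kähler, since $N(\langle\gamma\rangle)=0$ for $\gamma\ne o$ by 0.3. So in this case $\Sigma$ is Kähler by 3.2.

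For the simplicial fan $\mathcal B(M)\times\Sigma$ and its transversal fans, the cohomology spaces and their products are tensor products. Now apply 2.5 and 3.2. ∎

For an evenly graded space $U$, write $P(U)=\sum_k\dim U^{2k}\,z^k$. Put $P(\Delta)=P(IH(\Delta))$ and $g_\sigma=P(\overline E_\sigma)$. By [Ka₁], $g_\sigma$ is Stanley's $g$-polynomial of the face lattice of $\sigma$.

A point $w\in|\mathcal B(M)|$ lies in the relative interior of the cone of a unique flag. Let $M_w$ be the direct sum of the successive minors of $M$ along that flag. Let $\overline\chi_M$ be the characteristic polynomial of $M$ divided by $z-1$.

**4.2 Theorem:** *Let $\Delta$ be any fan with the weighted support of $\mathcal B(M)$. Choose a relatively interior point $w(\sigma)$ in each cone. Then*
$$P(\Delta)=\sum_{\sigma\in\Delta}g_\sigma(z)\,\frac{\overline\chi_{M_{w(\sigma)}}(z)}{(z-1)^{\dim\sigma}} .$$
*This polynomial is palindromic of degree $d$ and has non-negative coefficients. It is unimodal if $\Delta$ has a strictly convex function. In every case, its value at $z=-1$ is the signature of the intersection product.*

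For the free matroid, $\Delta$ is complete and the sum is Stanley's $h$-polynomial. The signature formula is then that of [MW], whose induction we follow. We do not prove unimodality in the absence of a strictly convex function.

**Proof:** For pure fans $\Gamma$, define polynomials $\chi(\Gamma)$ recursively by
$$P(\Gamma)=\sum_{\sigma\in\Gamma}g_\sigma\,\chi(\Gamma_\sigma).$$
By 2.6 (i) and its proof, $P(\Gamma\times\Pi)=(1+z)P(\Gamma)$ and $g_{\sigma\times\varrho}=g_\sigma$. Induction gives $\chi(\Gamma\times\Pi)=(z-1)\chi(\Gamma)$.

We show by induction on the dimension that $\chi(\Gamma)$ depends only on $|\Gamma|$. For a refinement $\hat\Gamma$, the decomposition 0.1 gives
$$P(\hat\Gamma)=\sum_{\sigma\le\gamma}P(K_\sigma)\,g_{\gamma/\sigma}\,\chi(\Gamma_\gamma)=\sum_\gamma P(\hat\gamma)\,\chi(\Gamma_\gamma).$$
The local-to-global formula [BBFK₁, §5] for the quasi-convex fan $\hat\gamma$ reads
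$$P(\hat\gamma)=\sum_{\pi(\nu)=\gamma}g_\nu\,(z-1)^{\dim\gamma-\dim\nu}.$$
For $\nu\ne o$ and $\gamma=\pi(\nu)$, induction and 2.6 (ii) give
$$\chi(\hat\Gamma_\nu)=(z-1)^{\dim\gamma-\dim\nu}\chi(\Gamma_\gamma).$$
Comparison with the equation defining $\chi(\hat\Gamma)$ shows that $\chi(\hat\Gamma)=\chi(\Gamma)$.

The Hilbert series of the Chow ring of $M$ is the sum, over all flags of non-empty proper flats, of the products of the polynomials $\overline\chi$ of the successive minors [FMSV]. The transversal fan at a flag is linearly isomorphic to the product of the Bergman fans of these minors, and $\chi$ is multiplicative on simplicial fans. By induction, $\chi(\mathcal B(M))=\overline\chi_M$. It follows that
$$(z-1)^{\dim\gamma}\chi(\mathcal B(M)_\gamma)=\overline\chi_{M_w}$$
for $w$ relatively interior in $\gamma\in\mathcal B(M)$.

Take $w=w(\sigma)$. The fans $\Delta_\sigma\times\Pi^{\dim\sigma}$ and $\mathcal B(M)_\gamma\times\Pi^{\dim\gamma}$ are both supported on the tangent cone at $w$. Hence $(z-1)^{\dim\sigma}\chi(\Delta_\sigma)=\overline\chi_{M_w}$, which proves the formula. Symmetry and unimodality follow from 4.1.

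For the signature, we prove more generally that
$$\operatorname{sign}N(\Gamma)=P(N(\Gamma))(-1)$$
whenever $\Gamma$ has the weighted support of a Kähler fan. Cut $\Gamma$ by an essential arrangement of hyperplanes $\ker\lambda_i$ such that each cone of $\Gamma$ is a union of cones of the arrangement. The resulting refinement $\hat\Gamma$ has the strictly convex function $\sum|\lambda_i|$, so it is Kähler by 3.2.

The equation holds for $N(\hat\Gamma)$ and for all $K_\sigma$ by HR. It holds for $N(\Gamma_\sigma)$ with $\sigma\ne o$ by induction on the dimension, since $\Gamma_\sigma$ has the weighted support of a transversal fan of $\hat\Gamma$. Both sides are additive for orthogonal sums and multiplicative for tensor products. By 2.3, the equation therefore holds for $N(\Gamma)$. ∎

**4.3 Example:** Let $M$ have rank 4 on six elements, with $1234$, $1256$ and $3456$ as its only dependent four-element sets. Its coarse Bergman fan, cf. [FS], is a three-dimensional fan in $\mathbf R^5$. It has 9 rays, 24 two-dimensional cones, 20 simplicial maximal cones and 3 cones over quadrangles. Theorem 4.2 gives
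$$\begin{aligned}P(\Delta)&=(z^3-5z^2+10z-7)+6(z-2)^2+3(z^2-3z+3)+24(z-2)+20+3(1+z)\\&=1+4z+4z^2+z^3 .\end{aligned}$$
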